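\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Stability of two-component Ginzburg--Landau vortices without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the degree-one equivariant solution of a two-component Ginzburg--Landau system in a disk. Alama and Gao proved that it is always stable when the interaction coefficient is negative, and that it is unstable for large values of the Ginzburg--Landau parameter when that coefficient is positive and small. We give a short, self-contained proof which uses neither the monotonicity of the vortex profiles nor their asymptotics. It also removes the smallness condition from the instability result.
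\end{abstract}

\section{Introduction}

Let $\DD_R\subset\RR^2$ be the disk of radius $R$ about the origin. For $\Psi=(\psi_+,\psi_-)\in H^1(\DD_1;\CC^2)$ and $\lambda>0$, consider the energy
$$
E_\lambda(\Psi)=\int_{\DD_1}\frac12|\nabla\Psi|^2+\frac\lambda4F(\Psi),
\qquad
F(\Psi)=\sum_{j,k=\pm}M_{jk}(|\psi_j|^2-t_j^2)(|\psi_k|^2-t_k^2),
$$
where $M_{++}=A_+$, $M_{--}=A_-$ and $M_{+-}=M_{-+}=B$. Our standing hypothesis is
\begin{equation*}
A_\pm>0,\qquad B^2<A_+A_-,\qquad t_\pm>0, \tag{H}
\end{equation*}
so that the matrix $M$ is positive definite. With $t=(t_+,t_-)$, the critical points with symmetric degree-one boundary data solve
\begin{equation}\label{dirichlet}
\left\{
\begin{array}{ll}
-\Delta\psi_\pm+\lambda\left[A_\pm(|\psi_\pm|^2-t_\pm^2)+B(|\psi_\mp|^2-t_\mp^2)\right]\psi_\pm=0 & \text{in }\DD_1,\\
\Psi=te^{i\theta} & \text{on }\partial\DD_1.
\end{array}
\right.
\end{equation}
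The \emph{equivariant solution} is the one of the form $\Psi=f(r)e^{i\theta}$, with $f=(f_+,f_-)$ and $f_\pm\ge0$. It exists and is unique \cite{ag13}, although our arguments apply to any solution of this form. We call it \emph{stable} if $E_\lambda''(\Psi)[\Phi]>0$ for every nonzero $\Phi\in H^1_0(\DD_1;\CC^2)$, and \emph{unstable} if $E_\lambda''(\Psi)[\Phi]<0$ for some such $\Phi$.

For a single component, the stability of the degree-one vortex goes back to Mironescu \cite{m95} and Lieb and Loss \cite{ll95}. Proofs of its global minimality have recently been given in \cite{clwy26,in26}. For two components, Alama, Bronsard and Mironescu \cite{abm12} treated the balanced case $A_+=A_-$, $t_\pm^2=\frac12$, in which both profiles are multiples of the classical one. General coefficients were considered by Alama and Gao \cite{ag14}, and Duan and Yang \cite{dy19} later proved the nondegeneracy of the entire vortex for $B<0$. We prove the main theorem of \cite{ag14} in the following form.

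\begin{theorem}\label{main}
Assume {\rm (H)}, and let $\Psi(x;\lambda)$ be the equivariant solution of \eqref{dirichlet}.
\begin{description}
\item[(i)] If $B\le0$, then $\Psi(x;\lambda)$ is stable for every $\lambda>0$.
\item[(ii)] If $B>0$, there is a unique smallest constant $\lambda_*=\lambda_*(B)$ such that $\Psi(x;\lambda)$ is unstable for every $\lambda>\lambda_*$, and $0<\lambda_*<\infty$.
\end{description}
\end{theorem}

In \cite{ag14}, part (ii) is proved for $0<B<B_0$, with $B_0$ not explicit. Here $B_0=\sqrt{A_+A_-}$, which to our knowledge is new for general coefficients. Since any constant larger than $\lambda_*$ has the same property, we read the uniqueness of $\lambda_*$ stated in \cite{ag14} as referring to the smallest one. Stability for \emph{all} $\lambda<\lambda_*$, which holds in the balanced case \cite{abm12}, is asserted neither in \cite{ag14} nor here.

As in \cite{m95,ag14,dy19}, the proof rests on a quadratic form $q(a,b)$ in radial functions, and on the solution $T=(f',f/r)$ of its Euler--Lagrange equations which comes from translating the vortex. The earlier arguments need $T$ to be positive, that is, the profiles to be increasing. For the system this is a separate theorem, proved for entire solutions in \cite{ag13}, and it fails when $B>\min\{A_+,A_-\}$. Two observations make it unnecessary.

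For stability, we pair a ground state of $q$ with $T$, as in \cite{m95,ag14}, but we normalize the ground state by the norm of $b$ alone. The Lagrange multiplier then meets only the positive entries $f_\pm/r$ of $T$, and the sign of $f_\pm'$ is needed only at the boundary. For instability, we modify the test function of \cite{ag14}, which translates the two components in opposite directions, by putting $|f_\pm'|$ in place of $f_\pm'$. This is the usual Perron--Frobenius device, and it gives the interaction term the right sign whatever the shape of the profiles. We estimate the cut-off error directly in the disk, so the uniqueness and the asymptotic expansion of the entire solution are not needed either. In addition, one inequality on the circle replaces the block-by-block Fourier analysis of \cite{ag14,dy19}. Only textbook facts on Sobolev spaces and linear differential equations are used without proof.

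Section 2 collects the few properties of the profiles that we need, and Section 3 reduces the second variation to $q$. Parts (i) and (ii) of Theorem~\ref{main} are proved in Sections 4 and 5.

\subsection*{Mixtures of condensates}

Standing waves of a mixture of two Bose--Einstein condensates solve the system in \eqref{dirichlet}, with $B$ the coupling between the species (see \cite{ag14}). In these terms, two coincident vortices are energetically stable when the species attract. For any repulsion allowed by (H), they are unstable in a large enough disk.

\section{Properties of the vortex profiles}

We rescale once and for all by $R=\sqrt\lambda$, which replaces $\DD_1$ by $\DD_R$ and $\lambda$ by $1$, and preserves the second variation. Write $\Delta_rh=h''+h'/r$ and $s^+=\max\{s,0\}$, and define $2\times2$ matrices $V(r)$, $N(r)$ by
$$
V=\mathrm{diag}(V_+,V_-),\qquad V_j=\sum_kM_{jk}(f_k^2-t_k^2),\qquad N_{jk}=2M_{jk}f_jf_k.
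$$
By (H), $N$ is positive semidefinite. The profile solves
\begin{equation}\label{radeq}
\Delta_rf=\frac{f}{r^2}+Vf,\qquad f(0)=0,\quad f(R)=t.
\end{equation}
By elliptic regularity $\Psi$ is smooth on $\overline{\DD_R}$, so $f(r)=\Psi(r,0)$ extends to a smooth odd function. In particular $f/r$ is smooth on $[0,R]$, and $f'-f/r=O(r^2)$.

Our first lemma does not use the boundary condition, and holds also for $R=\infty$.

\begin{lemma}\label{positive}
If $f_j\not\equiv0$, then $f_j>0$ on $(0,R)$ and $f_j'(0)>0$.
\end{lemma}

\begin{proof}
In $\DD_R\cap\{x_1>0\}$, the function $h=\mathrm{Re}\,\psi_j=f_j\cos\theta$ is nonnegative and solves $\Delta h=V_jh\le (V_j)^+h$. It vanishes on $\{x_1=0\}$. Apply the strong maximum principle, and Hopf's lemma at the origin.
\end{proof}

\begin{lemma}\label{bounds}
If $B\le0$, then $f_\pm'(R)>0$. If $B>0$, then $|f|\le\Lambda$, with $\Lambda$ independent of $R$.
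\end{lemma}

\begin{proof}
Let $m_j=\max_{[0,R]}(f_j^2-t_j^2)\ge0$. If $m_j>0$, the maximum is interior, and \eqref{radeq} gives $V_j<0$ there. For $B>0$ this yields $A_\pm m_\pm\le Bt_\mp^2$, which is the required bound.

For $B\le0$ it yields $(Mm)_j<0$ whenever $m_j>0$. Hence $Mm\cdot m\le0$, so $m=0$. Thus $f_j\le t_j$ and $f_j'(R)\ge0$. If $f_j'(R)=0$, then $f_j''(R)=t_j/R^2>0$ by \eqref{radeq}, which contradicts $f_j\le t_j$.
\end{proof}

We also use the Pohozaev identity, as in \cite{ag13}. Since $F(f)'=4Vf\cdot f'$, taking the scalar product of \eqref{radeq} with $2r^2f'$ gives $(r^2|f'|^2)'=(|f|^2)'+\frac12r^2F(f)'$, and so
$$
r^2|f'|^2+\int_0^rF(f(s))\,s\,ds=|f|^2+\frac{r^2}2F(f).
$$
As $F\ge0$ and $F(t)=0$, it follows that
\begin{equation}\label{poho}
r^2|f'|^2\le|f|^2+\frac{R^2}2F(f),\qquad \int_0^RF(f)\,r\,dr\le|t|^2.
\end{equation}

\section{Reduction of $E''_\lambda(\Psi)$}

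After rescaling, the second variation in the direction $\Phi=(\phi_+,\phi_-)\in H^1_0(\DD_R;\CC^2)$ is
\begin{equation}\label{Q}
Q(\Phi)=\int_{\DD_R}|\nabla\Phi|^2+\sum_jV_j|\phi_j|^2
+2\sum_{j,k}M_{jk}\,\mathrm{Re}(\bar\psi_j\phi_j)\,\mathrm{Re}(\bar\psi_k\phi_k).
\end{equation}
If $\Phi=e^{i\theta}(u+iv)$, with $u,v$ taking values in $\RR^2$, this becomes
\begin{multline}\label{Quv}
Q(\Phi)=\int_0^R\!\!\int_0^{2\pi}\Big[|\partial_ru|^2+|\partial_rv|^2
+\frac{|\partial_\theta u-v|^2+|\partial_\theta v+u|^2}{r^2}\\
+(V+N)u\cdot u+Vv\cdot v\Big]\,d\theta\,r\,dr.
\end{multline}

Let $X$ be the Hilbert space of locally absolutely continuous maps $w=(a,b):(0,R]\to\RR^2\times\RR^2$ with $w(R)=0$ and
$$
\|w\|_X^2=\int_0^R\Big[|w'|^2+\frac2{r^2}|a-b|^2\Big]r\,dr<\infty.
$$
Its elements are radial functions in $H^1_0(\DD_R;\RR^4)$, so $X$ embeds compactly in $L^2=L^2(r\,dr)$. On $X$ we define
\begin{equation}\label{q}
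q(w)=\|w\|_X^2+\int_0^R\big[(V+N)a\cdot a+Vb\cdot b\big]\,r\,dr.
\end{equation}
Taking $u=a\cos\theta$ and $v=-b\sin\theta$ in \eqref{Quv}, we find
\begin{equation}\label{lift}
Q(\Phi_w)=\pi q(w),\qquad\text{where}\quad \Phi_w=e^{i\theta}(a\cos\theta-ib\sin\theta)\in H^1_0(\DD_R;\CC^2).
\end{equation}
Equivalently to \eqref{q}, $q(w)=\int_0^R[\,|w'|^2+Pw\cdot w\,]\,r\,dr$, with the symmetric matrix
$$
P=\begin{bmatrix}V+N+2r^{-2}I&-2r^{-2}I\\-2r^{-2}I&V+2r^{-2}I\end{bmatrix}.
$$
Apart from multiples of squares of the four entries of $w$, the only terms in $Pw\cdot w$ are
\begin{equation}\label{cross}
-\frac4{r^2}(a_+b_++a_-b_-)+4Bf_+f_-\,a_+a_-.
\end{equation}

Note that $(Vf)'=(V+N)f'$. Differentiating \eqref{radeq}, and dividing it by $r$, we get respectively
$$
\Delta_rf'=(V+N)f'+\frac2{r^2}\Big(f'-\frac fr\Big),\qquad
\Delta_r\frac fr=V\frac fr+\frac2{r^2}\Big(\frac fr-f'\Big).
$$
In other words,
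\begin{equation}\label{T}
\Delta_rT=PT,\qquad T=(f',f/r).
\end{equation}

We will twice use the following identity, valid for scalar $\xi$ and scalar or vector $h$:
\begin{equation}\label{jacobi}
|(\xi h)'|^2+\xi^2h\cdot\Delta_rh=(\xi')^2|h|^2+\frac1r\big(r\xi^2h\cdot h'\big)'.
\end{equation}
Its first consequence is a familiar Hardy-type inequality (compare \cite[Proposition~2.1]{dy19}).

\begin{lemma}\label{hardy}
Let $c\not\equiv0$ be real valued, with $c',\,c/r\in L^2$ and $c(R)=0$. Then
$$
\int_0^R\Big[(c')^2+\frac{c^2}{r^2}+V_jc^2\Big]r\,dr>0,\qquad j=\pm.
$$
\end{lemma}

\begin{proof}
Integrate \eqref{jacobi} over $(\varepsilon,R)$ against $r\,dr$, with $h=f_j$ and $\xi=c/f_j$. The boundary term is $O(c(\varepsilon)^2)$ by Lemma~\ref{positive}, and tends to zero along a sequence $\varepsilon\to0$ because $\int_0^Rc^2\,dr/r<\infty$. So the integral equals $\int_0^R(\xi')^2f_j^2\,r\,dr$, which is positive since $\xi(R)=0$ and $\xi\not\equiv0$.
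\end{proof}

By \eqref{lift}, a negative direction for $q$ gives one for $Q$. When $B\le0$, positivity also passes from $q$ to $Q$. We show this by taking mean squares over circles, a device applied in \cite{ag14} to the Fourier modes other than those of the translations.

\begin{prop}\label{reduction}
If $B\le0$ and $q>0$ on $X\setminus\{0\}$, then $\Psi$ is stable.
\end{prop}

\begin{proof}
The coefficients in \eqref{Quv} do not depend on $\theta$, so the splitting of $(u,v)$ into its mean over $\theta$ and a remainder is $Q$-orthogonal. When $u,v$ are radial and not both zero, $Q(\Phi)>0$ by Lemma~\ref{hardy} and $N\ge0$. We may therefore assume that $u,v$ have mean zero on each circle.

Let $\|\cdot\|$ be the norm of $L^2(0,2\pi)$. For real periodic functions $y,z$ of mean zero,
\begin{equation}\label{circle}
\|y'-z\|^2+\|z'+y\|^2\ge2\big(\|y\|-\|z\|\big)^2.
\end{equation}
Indeed, for $n\ne0$ their Fourier coefficients satisfy
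\begin{align*}
|iny_n-z_n|^2+|inz_n+y_n|^2&\ge(n^2+1)(|y_n|^2+|z_n|^2)-4|n||y_n||z_n|\\
&\ge2|n|\big(|y_n|-|z_n|\big)^2,
\end{align*}
and \eqref{circle} follows from $|n|\ge1$ and the triangle inequality in $\ell^2$.

Set $a_j(r)=\|u_j(r,\cdot)\|$ and $b_j(r)=\|v_j(r,\cdot)\|$. The Cauchy--Schwarz inequality and $B\le0$ give
$$
|a_j'|\le\|\partial_ru_j\|,\qquad |b_j'|\le\|\partial_rv_j\|,\qquad
B\int_0^{2\pi}u_+u_-\,d\theta\ge Ba_+a_-.
$$
Together with \eqref{circle} for $(y,z)=(u_j,v_j)$, this shows that $(a,b)\in X$ and $Q(\Phi)\ge q(a,b)$. The right side is positive unless $\Phi=0$.
\end{proof}

\section{Stability}

It remains to prove that $q$ is positive when $B\le0$.

\begin{prop}\label{qpos}
If $B\le0$, then $q(w)>0$ for every $w\in X\setminus\{0\}$.
\end{prop}

\begin{proof}
Suppose that the set $S=\{w\in X:\ \|w\|_{L^2}=1,\ q(w)\le0\}$ is not empty. Since $V,N$ are bounded and $X$ embeds compactly in $L^2$, \eqref{q} shows that $q$ is weakly lower semicontinuous and that $S$ is weakly compact in $X$. Lemma~\ref{hardy} gives $q(a,0)>0$ for $a\ne0$, so $b\ne0$ on $S$. Hence $q(a,b)/\|b\|_{L^2}^2$ attains a minimum $\mu\le0$ on $S$, at some point $w$.

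The form $q(a,b)-\mu\|b\|_{L^2}^2$ is nonnegative on all of $X$: where $q\le0$ this follows by homogeneity, and elsewhere from $\mu\le0$. It vanishes at $w$. By \eqref{cross} it does not increase when the four entries of $w$ are replaced by their absolute values, so we may take them nonnegative. Thus $w=(a,b)$ is smooth on $(0,R]$ and solves
\begin{equation}\label{EL}
-\Delta_rw+Pw=\mu\,(0,b).
\end{equation}

Consider the Wronskian $W=r(w\cdot T'-w'\cdot T)$. By \eqref{T}, \eqref{EL} and the symmetry of $P$,
$$
W'=\mu\,b\cdot f\le0.
$$
Since $T,T'$ are bounded and $w,w'\in L^2$, we have $\int_0^RW^2\,dr/r<\infty$. Therefore $W(0+)=0$, and $W(R)\le0$.

On the other hand, $W(R)=-R\,w'(R)\cdot T(R)$. The entries of $T(R)$ are positive by Lemma~\ref{bounds}. Those of $w'(R)$ are nonpositive, because $w\ge0$ and $w(R)=0$, and they do not all vanish, by uniqueness for the linear system \eqref{EL}. So $W(R)>0$, a contradiction.
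\end{proof}

\begin{proof}[Proof of (i) of Theorem~\ref{main}]
Combine Propositions~\ref{reduction} and \ref{qpos}.
\end{proof}

\section{Instability}

When $B>0$, the last term of \eqref{cross} favors opposite signs in the two components. We cut off $T$ and impose these signs on it.

\begin{prop}\label{qneg}
If $B>0$, then $q$ takes a negative value on $X$ for all sufficiently large $R$.
\end{prop}

\begin{proof}
Let $\eta=1-r^2/R^2$, so that $\eta T\in X$. By \eqref{T} and \eqref{jacobi}, followed by \eqref{poho} and Lemma~\ref{bounds},
$$
q(\eta T)=\int_0^R(\eta')^2|T|^2\,r\,dr
=\frac4{R^4}\int_0^R\big(r^2|f'|^2+|f|^2\big)\,r\,dr
\le\frac{4\Lambda^2+2|t|^2}{R^2}.
$$
Define $w=(a,b)\in X$ by
\begin{equation}\label{test}
a_\pm=\pm\,\eta\,|f_\pm'|,\qquad b_\pm=\pm\,\eta\,\frac{f_\pm}r.
\end{equation}
The entries of $w$ and of $\eta T$ have the same absolute values, and so do their derivatives almost everywhere. Hence only the terms \eqref{cross} change in passing from $\eta T$ to $w$. The first does not increase, and the second changes by $-8B\eta^2f_+f_-(f_+'f_-')^+$. For $R\ge1$ we obtain
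\begin{equation}\label{key}
q(w)\le\frac{4\Lambda^2+2|t|^2}{R^2}-8B\int_0^1\eta^2f_+f_-\,(f_+'f_-')^+\,r\,dr.
\end{equation}

Suppose that $q(w)\ge0$ along a sequence $R_n\to\infty$. By Lemma~\ref{bounds}, the corresponding solutions and their Laplacians are uniformly bounded. By interior elliptic estimates, a subsequence converges in $C^1_{\rm loc}(\RR^2)$ to a smooth solution $g(r)e^{i\theta}$ with $g_\pm\ge0$, and \eqref{poho} gives $\int_0^\infty F(g)\,r\,dr\le|t|^2$. Neither $g_+$ nor $g_-$ vanishes identically, for otherwise (H) would bound $F(g)$ below by a positive constant. By Lemma~\ref{positive}, $g_\pm$ and $g_\pm'$ are then positive for small $r>0$. So the right side of \eqref{key} converges to
$$
-8B\int_0^1g_+g_-\,(g_+'g_-')^+\,r\,dr<0,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of (ii) of Theorem~\ref{main}]
Let $J$ be the set of $\lambda=R^2>0$ for which $\Psi(x;\lambda)$ is not unstable. By Proposition~\ref{qneg} and \eqref{lift}, $J$ is bounded. Next, $V_\pm\ge-(A_\pm t_\pm^2+Bt_\mp^2)$, and the last term of \eqref{Q} is nonnegative. Poincar\'e's inequality on $\DD_R$ therefore shows that $J$ contains all small $\lambda$. Thus $\lambda_*=\sup J$ is positive and finite, and it is the smallest constant beyond which $\Psi(x;\lambda)$ is unstable.
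\end{proof}

Finally, we note that near the origin the direction given by \eqref{test} is $\Phi_w=\eta\,(\partial_{x_1}\psi_+,-\partial_{x_1}\psi_-)$. So for every $B>0$ allowed by (H) and for large $\lambda$, the energy is lowered by a perturbation which moves the two zeros in opposite directions, as was found in \cite{abm12} for balanced coefficients and in \cite{ag14} for small $B$.

\begin{thebibliography}{CLWY26}

\bibitem[ABM12]{abm12}
Stan Alama, Lia Bronsard, and Petru Mironescu.
\newblock On compound vortices in a two-component Ginzburg--Landau functional.
\newblock arXiv:1211.5657, 2012.

\bibitem[AG13]{ag13}
Stan Alama and Qi Gao.
\newblock Symmetric vortices for two-component Ginzburg--Landau systems.
\newblock {\em J. Differential Equations}, 255(10):3564--3591, 2013.

\bibitem[AG14]{ag14}
Stan Alama and Qi Gao.
\newblock Stability of symmetric vortices for two-component Ginzburg--Landau systems.
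\newblock {\em J. Funct. Anal.}, 267(6):1751--1777, 2014.
\newblock We refer to the version arXiv:1308.1064.

\bibitem[CLWY26]{clwy26}
Hong-Ge Chen, Yong Liu, Juncheng Wei, and Wen Yang.
\newblock On Brezis' open problem 2.2.
\newblock arXiv:2608.15957, 2026.

\bibitem[DY19]{dy19}
Lipeng Duan and Jun Yang.
\newblock On the non-degeneracy of radial vortex solutions for a coupled Ginzburg--Landau system.
\newblock arXiv:1905.00347, 2019.

\bibitem[IN26]{in26}
Radu Ignat and Luc Nguyen.
\newblock Global minimality of the degree-one Ginzburg--Landau vortex solution in the unit ball in dimensions $n\ge2$.
\newblock arXiv:2609.35398, 2026.

\bibitem[LL95]{ll95}
Elliott H. Lieb and Michael Loss.
\newblock Symmetry of the Ginzburg--Landau minimizer in a disc.
\newblock {\em Journ\'ees \'Equations aux d\'eriv\'ees partielles}, article no.~18, 1--12, 1995.

\bibitem[Mir95]{m95}
Petru Mironescu.
\newblock On the stability of radial solutions of the Ginzburg--Landau equation.
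\newblock {\em J. Funct. Anal.}, 130(2):334--344, 1995.

\end{thebibliography}

\end{document}
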